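\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\cc}{\mathfrak c}

\begin{document}

\title[Infinite-Dimensional Paracompact Products]{Paracompact Products of Zero-Dimensional\\ Lindel\"of Groups Can Be Infinite-Dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zero-dimensional Lindel\"of topological groups $G$ and $H$ are constructed such that $G\times H$ is paracompact and $\dim(G\times H)\ge n$ whenever $2^\omega\ge\aleph_{3n}$. It is proved that two zero-dimensional Lindel\"of groups of cardinality at most $2^\omega$ can have an infinite-dimensional paracompact product if and only if $2^\omega>\aleph_\omega$. The same condition is necessary and sufficient for first-countable Lindel\"of spaces, and for a zero-dimensional Lindel\"of group of cardinality at most $2^\omega$ to have an infinite-dimensional paracompact subgroup.
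\end{abstract}

\maketitle

The subject of this paper is the inequality $\dim(X\times Y)\le\dim X+\dim Y$ for paracompact products of spaces and topological groups.

The inequality holds for rectangular products (Pasynkov~\cite{Pas}; see the survey~\cite{KP}). Wage~\cite{Wage}, under the continuum hypothesis, and Przymusi\'nski~\cite{Prz}, in ZFC, showed that it can fail for normal products. Recently Sipacheva~\cite{Sip} answered a question of Shakhmatov~\cite{Sh} by constructing two zero-dimensional Lindel\"of groups whose product has positive covering dimension. In the examples of \cite{Prz} and \cite{Sip} one factor is separable, and this rules out paracompactness: the product has a dense Lindel\"of subspace, so if it were paracompact, it would be Lindel\"of and have dimension zero. We know of no published counterexample with a paracompact product.

We show that paracompactness of the product gives no bound at all if the continuum $\cc$ is large. We construct zero-dimensional Lindel\"of groups $G$ and $H$, and also first-countable spaces of this kind, whose product is paracompact and has dimension at least $n$ whenever $\cc\ge\aleph_{3n}$. An assumption of this sort cannot be avoided for factors of cardinality at most $\cc$: an infinite-dimensional paracompact product of such factors exists precisely when $\cc>\aleph_\omega$. Thus, its existence is independent of ZFC.

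The paper \cite{Sip} also shows that dimension can increase on passing to a subgroup. This does not happen if the subgroup is Lindel\"of~\cite[Theorem~2.7]{Tk}. We prove that, for $\cc>\aleph_\omega$, a zero-dimensional Lindel\"of group can have an infinite-dimensional paracompact subgroup.

Several ideas come from earlier work. Using disjoint Bernstein sets to obtain Lindel\"of factors with a prescribed closed diagonal goes back to Michael~\cite{Mi} and Przymusi\'nski~\cite{Prz2}. Our diagonal is a relative of the zero-dimensional metrizable spaces of positive dimension due to Roy~\cite{Roy}, Mr\'owka~\cite{Mr}, and Kulesza~\cite{Ku}. The last two authors obtained large dimension under a special set-theoretic axiom; its role is played here by the argument of Kuratowski's free set theorem~\cite{Kur}. Our groups are variants of the free Boolean linear groups of \cite{GRS} and~\cite{Axioms}, and the upper bound in Section~4 is a homotopical form of the homological estimates of Osofsky~\cite{Os} and Wiegand~\cite{Wi}.

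\section{Preliminaries}

All spaces and groups are Tychonoff. A family of sets has \emph{order} at most $m$ if no point lies in more than $m+1$ of its members. We consider the covering dimension $\dim$ only for normal spaces, so there is no need to distinguish the definitions of \v Cech and Kat\v etov. A space is \emph{zero-dimensional} if it has a base of clopen sets. A group topology is \emph{linear} if the open subgroups form a base at the identity.

We write $C$ for the Cantor set $\{0,1\}^\omega$. A \emph{cylinder} is the set of all points of $C$ with a given finite, possibly empty, initial segment. The finite subsets of a set $W$ form a Boolean group $[W]^{<\omega}$ under symmetric difference, which is denoted by~$+$.

The following known results will be needed.

\begin{theoremA}[{Michael; see \cite[Section~5.1]{Eng}}]
\label{tA}
A space is paracompact if each of its open covers has a $\sigma$-locally finite open refinement. The image of a paracompact space under a closed continuous map is paracompact.
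\end{theoremA}

\begin{theoremA}[{see \cite[Chapters~6 and~7]{Eng}}]
\label{tB}
A nonempty zero-dimensional Lindel\"of space has covering dimension $0$. If $F$ is closed in a normal space $X$, then $\dim F\le\dim X$. If $X$ is paracompact and $\dim X\le m$, then every open cover of $X$ has an open refinement of order at most~$m$.
\end{theoremA}

\begin{theoremA}[{Lebesgue; see \cite{Ch}}]
\label{tC}
If no member of a finite open cover of $[0,1]^n$ meets two opposite faces, then the order of the cover is at least~$n$.
\end{theoremA}

\begin{theoremA}[{see \cite[Chapter~1]{FP}}]
\label{tD}
Every CW complex is paracompact. If it has no cells of dimension greater than $m$, then its covering dimension is at most~$m$.
\end{theoremA}

\section{There is No Product Theorem\\ for Paracompact Products When the Continuum is Large}

\begin{theorem}
\label{t1}
There exist first-countable zero-dimensional spaces $X$ and $Y$ of cardinality $\cc$ with the following properties:
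\begin{enumerate}
\item $X^k$ and $Y^k$ are Lindel\"of for every $k$; in particular, $\dim X=\dim Y=0$;
\item $X^k\times Y^l$ is paracompact for all $k$ and $l$;
\item if $\cc\ge\aleph_{3n}$, then $\dim(X^n\times Y^n)\ge n$.
\end{enumerate}
\end{theorem}

The proof consists of a construction and four lemmas. Informally, a point of the diagonal of $X\times Y$ describes a real number by three interlaced sequences of intervals. Each interval comes with an isolated label, and fixing a label cuts $[0,1]$ into pieces. Special limit points of labels join the pieces together again. Each special point prescribes the next labels in the other two sequences, and this is what makes the product paracompact.

Fix primes $p_0<p_1<\dots$ with $p_{k+1}>p_k^2$. Put $Q_k=\{j/p_k:0<j<p_k\}$, and call the intervals $[j/p_k,(j+1)/p_k]$, $0\le j<p_k$, the \emph{cells of level $k$}. The sets $Q_k$ are pairwise disjoint, and
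\begin{equation}
\label{cell}
\text{a cell of level $l$ contains at most one point of $Q_0\cup\dots\cup Q_{l-1}$.}
\end{equation}

A \emph{word of type} $\tau\in\{0,1,2\}$ is a finite sequence
$$
s=((a_0,J_0),\dots,(a_{m-1},J_{m-1})),
$$
where $a_i\in C$ and $J_i$ is a cell of level $\tau+3i$. The \emph{level} of $s$ is $\tau+3m$. Empty words of different types are regarded as different. A \emph{certificate of level $k$} is a pair $\sigma$ of words whose last cells have levels $k+1$ and $k+2$ and contain a common point of $Q_k$. By \eqref{cell} this point is unique; we denote it by $q(\sigma)$.

\begin{lemma}
\label{l1}
For each word $s$ one can choose pairwise disjoint subsets $A_s$, $S^0_s$, $S^1_s$, and $R^\sigma_s$ of $C$, where $\sigma$ ranges over the certificates of the same level as $s$, so that the following holds. Let $s_1,\dots,s_d$ be words, let $E_j$ be one of the sets chosen for $s_j$, and let $\varphi_j\colon C\to C$ be embeddings such that $\varphi_j(C)\cap\varphi_{j'}(C)=\varnothing$ whenever $j\ne j'$ and $s_j=s_{j'}$. Then there is a $t\in C$ with $\varphi_j(t)\in E_j$ for all $j\le d$.
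\end{lemma}

\begin{proof}
There are $\cc$ requirements; enumerate them in order type $\cc$. When a requirement is considered, fewer than $\cc$ pairs $(s,c)$ have been used. Since the $\varphi_j$ are injective, there is a $t$ for which none of the pairs $(s_j,\varphi_j(t))$ has been used. These pairs are distinct, and we put $\varphi_j(t)$ into $E_j$ for each~$j$.
\end{proof}

Each of the chosen sets meets every copy of $C$ in $C$ and therefore has $\cc$ points in every cylinder. The elements of $A_s$ are called \emph{labels}. A word $s$ as above is a \emph{node} if $a_i\in A_{s|i}$ for all $i<m$. Let $T_\tau$ consist of the following points:
\begin{itemize}
\item the \emph{branches}, that is, the infinite sequences whose finite initial segments are nodes of type $\tau$;
\item the \emph{ends} $(s,c)$, where $s$ is a node of type $\tau$ and $c\in S^0_s\cup S^1_s\cup\bigcup_\sigma R^\sigma_s$.
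\end{itemize}
The level of an end $(s,c)$ is that of $s$. The end is \emph{special with certificate $\sigma$} if $c\in R^\sigma_s$. A point \emph{passes through} a node $s$ if it begins with $s$ (the end $(s,c)$ is included). Its \emph{position at $s$} is then the element of $C$ that follows $s$: either a label or the last term of an end.

For a cylinder $O$, let $[s,O]$ be the set of points passing through $s$ whose position at $s$ lies in $O$, and let $[s]=[s,C]$. We call these sets \emph{basic}. Any two of them are nested or disjoint, and they form a clopen base of a first-countable Hausdorff topology on $T_\tau$. Note that the set of points with a given label at $s$ is open.

Let $T=T_0\times T_1\times T_2$. For $\varepsilon\in\{0,1\}$, let $X_\varepsilon$ be the set of all $x=(x_0,x_1,x_2)\in T$ such that every nonspecial end $(s,c)$ among the $x_\tau$ has $c\in S_s^\varepsilon$, and
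\begin{itemize}
\item[$(\dagger)$] if $x_\tau$ is a special end of level $k$ with certificate $\sigma$, then the other two coordinates of $x$ are not special ends, each of them passes through the word of $\sigma$ of its own type, and all their cells of levels greater than $k$ contain $q(\sigma)$.
\end{itemize}
We put $X=X_0$ and $Y=X_1$. Both spaces have cardinality $\cc$. They are dense in $T$, because $S^0_s$ and $S^1_s$ are dense in $C$.

In the next two lemmas, $\Pi$ is a product of finitely many copies of $X$ and $Y$, and its points are written as $p=(x^i)_i$. Two indices are \emph{opposite} if one corresponds to a copy of $X$ and the other to a copy of $Y$. The position of $x^i_\tau$ at a node $s$ is \emph{shared} if, for some $i'$ opposite to $i$, the point $x^{i'}_\tau$ passes through $s$ and has the same position there. A shared end is necessarily special.

\begin{lemma}
\label{l2}
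Fix $i$, and let $D_k$ be the set of those $p\in\Pi$ for which $x^i$ has a shared end of level $k$. If $k\ne l$, then $\Pi$ is the union of two open sets whose closures miss $D_k$ and $D_l$, respectively.
\end{lemma}

\begin{proof}
By $(\dagger)$ the sets $D_k$ are pairwise disjoint. Let $U_k$ be the set of those $p$ for which $x^i$ has shared labels at levels $k+1$ and $k+2$ and the cells of $x^i$ of these two levels meet $Q_k$. This set is open. Condition $(\dagger)$ implies that $D_k\subset U_k$, and together with \eqref{cell} it implies that $U_k\cap D_l=\varnothing$ for $l<k$. We claim that
\begin{equation}
\label{closure}
\overline{U_k}\subset U_k\cup D_{k+1}\cup D_{k+2}.
\end{equation}

Take $p\in\overline{U_k}$ and $m\in\{k+1,k+2\}$, and let $\tau\equiv m\pmod 3$. If $x^i_\tau$ had an unshared position at a level not exceeding $m$, then the same would be true throughout a neighborhood of $p$, and this neighborhood would miss $U_k$. Hence $x^i_\tau$ either has a shared label at level $m$ or is a shared end of level at most $m$. In the former case its cell of level $m$ is constant near $p$ and therefore meets $Q_k$. If the former case occurs for both values of $m$, then $p\in U_k$. Otherwise $p\in D_l$ for some $l\le k+2$, $l\ne k$, and the former case occurs for one value of $m$. If $l<k$, then the cell of $x^i$ of that level meets both $Q_l$ and $Q_k$, contrary to \eqref{cell}. This proves \eqref{closure}.

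Now let $l<k$. The open sets $\Pi\setminus\overline{U_k}$ and $U_k\cup U_{k+1}\cup U_{k+2}$ cover $\Pi$. The closure of the first misses $U_k$ and hence $D_k$. By \eqref{closure}, the closure of the second misses~$D_l$.
\end{proof}

\begin{lemma}
\label{l3}
The space $\Pi$ is paracompact. If it has no opposite indices, then it is Lindel\"of.
\end{lemma}

\begin{proof}
Let $\mathscr U$ be an open cover of $\Pi$. If there are no opposite indices, call a set \emph{small} when it is covered by countably many members of $\mathscr U$. Otherwise, call it small when it is covered by a $\sigma$-discrete family of open sets refining $\mathscr U$. The small sets form a $\sigma$-ideal, and every point has a small neighborhood. The remaining sets are \emph{large}, and to \emph{shrink} a large set is to replace it by a large subset. We suppose that $\Pi$ is large and derive a contradiction.

\smallskip
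\emph{Step 1: preparing a large set.} For a coordinate $\alpha=(i,\tau)$, write $\pi_\alpha(p)=x^i_\tau$. We say that $\alpha$ \emph{stops at $s$} on a large set $P$ if $\pi_\alpha(P)\subset[s]$ and, for each $a\in A_s$, the set of those $p\in P$ for which $\pi_\alpha(p)$ has the label $a$ at $s$ is small. This property survives shrinking. Choose a large $P$ with the greatest possible number of stopping coordinates, and denote by $s_\alpha$ the node at which $\alpha$ stops.

If $\alpha$ does not stop, then every large subset of $P$ mapped by $\pi_\alpha$ into $[s]$ can be shrunk so that both the label at $s$ and the next cell become constant. Thus, it can be shrunk so that its image passes through a single node of arbitrarily high level.

We shrink $P$ finitely many times so as to achieve the following.

(a) Each stopping coordinate $\alpha$ is either \emph{constant}, that is, $\pi_\alpha(P)$ is a single end, or \emph{free}, that is, each value of its position at $s_\alpha$ is taken on a small subset of $P$.

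(b) Let $\alpha$ be a stopping coordinate, and let $\beta$ be another coordinate of the same type. Say that $\beta$ \emph{agrees} with $\alpha$ at $p$ if $\pi_\alpha(p)$ and $\pi_\beta(p)$ pass through $s_\alpha$ and have the same position there. Then either $\beta$ agrees with $\alpha$ on all of $P$, or $P$ lies in one of the clopen sets
$$
\pi_\alpha^{-1}[s_\alpha]\setminus\pi_\beta^{-1}[s_\alpha],\qquad
\pi_\alpha^{-1}[s_\alpha,O]\cap\pi_\beta^{-1}([s_\alpha]\setminus[s_\alpha,O]).
$$
This can be achieved because these countably many sets cover all points of $P$ at which $\beta$ does not agree with $\alpha$.

(c) For each nonstopping $\alpha$, we have $\pi_\alpha(P)\subset[s_\alpha]$, where $s_\alpha$ is a node whose level exceeds the level of every stopping node by more than $2$.

Let $B\supset P$ be the intersection of all the sets $\pi_\alpha^{-1}[s_\alpha]$ and the clopen sets chosen in (b). Agreement on $P$ divides the stopping coordinates into \emph{classes}, each of which is constant or free. A class is \emph{mixed} if it involves two opposite indices.

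\smallskip
\emph{Step 2: mixed free classes.} Let $K$ be a mixed free class, let $s$ be its node, and let $k$ be the level of $s$. Denote by $D$ the set of points of $\Pi$ at which all coordinates in $K$ are equal to one and the same special end $(s,c)$. Then
\begin{equation}
\label{star}
\text{if $O$ is open and $\overline O\cap D=\varnothing$, then $P\cap O$ is small.}
\end{equation}
Indeed, for $a\in A_s$ let $E_a$ be the open set on which all coordinates in $K$ have the label $a$ at $s$. The sets $E_a$ are disjoint, and $D\cup\bigcup_aE_a$ is closed and contains $P$. Therefore, the sets $O\cap E_a$ form a discrete open family covering $P\cap O$. Each $P\cap E_a$ is small, and \eqref{star} follows by intersecting $O\cap E_a$ with the members of a $\sigma$-discrete family that covers $P\cap E_a$.

Since $B$ is clopen, \eqref{star} gives a point $p^*\in B\cap D$. Let $\sigma_K$ be the certificate of its special end. Take any $(i,\tau)\in K$ and any $\beta=(i,\tau')$ with $\tau'\ne\tau$. We prove four assertions about $\beta$.

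(i) \emph{$\beta$ does not belong to a mixed class.} Suppose that it belongs to a mixed class $K'$ of level $l$; then $l\ne k$. Let $V$ and $V'$ be the open sets given by Lemma~\ref{l2}, with closures missing $D_k$ and $D_l$. The set $P\cap V$ is small by \eqref{star}. The set $P\cap V'$ is small by \eqref{star} if $K'$ is free, and it is empty if $K'$ is constant. So $P$ is small, a contradiction.

(ii) \emph{$s_\beta$ extends the word of $\sigma_K$ of type $\tau'$.} The point $\pi_\beta(p^*)$ passes through both words, so it suffices to show that the level of $s_\beta$ exceeds $k+2$. Otherwise $\beta$ stops, by (c). Choose $(i',\tau)\in K$ with $i'$ opposite to $i$. By $(\dagger)$, the coordinate $(i',\tau')$ agrees with $\beta$ at $p^*$. Since $p^*\in B$, it agrees with $\beta$ on $P$, contrary to (i).

(iii) \emph{$\beta$ is not a constant special end.} By (ii) such an end would have level greater than $k$. Its certificate would then prescribe the label of $(i,\tau)$ at $s$ on all of $P$, whereas $(i,\tau)$ is free.

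(iv) \emph{If $P'\subset P$ is large and $\pi_\beta(P')\subset[s']$, then all cells of $s'$ of levels greater than $k$ contain $q(\sigma_K)$.} By \eqref{star}, the clopen set $B\cap\pi_\beta^{-1}[s']$ contains a point of $D$. By (ii) the certificate at this point is $\sigma_K$, and $(\dagger)$ applies.

\smallskip
\emph{Step 3: passing to a limit.} Assign a set $E_K\subset C$ to each free class $K$ with node $s$. If $K$ is mixed, let $E_K=R_s^{\sigma_K}$. Otherwise, all its coordinates come from copies of one space $X_\varepsilon$, and we let $E_K=S^\varepsilon_s$.

On any large subset of $P$, the position of a free class has at least two points of accumulation in the following sense: every cylinder containing such a point has large preimage. Indeed, otherwise all of $C$ except at most one point would be covered by countably many cylinders with small preimages. We can therefore construct large sets $P_w$, $w\in\{0,1\}^{<\omega}$, with $P_{w0}\cup P_{w1}\subset P_w\subset P$, such that
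\begin{itemize}
\item each nonstopping coordinate passes on $P_w$ through a single node of level at least $|w|$;
\item the position of each free class $K$ on $P_w$ lies in a cylinder $O_{K,w}$ of length at least $|w|$, where $O_{K,w0}$ and $O_{K,w1}$ are disjoint subsets of $O_{K,w}$.
\end{itemize}
Let $\varphi_K(t)$ be the point of $\bigcap_mO_{K,t|m}$. Each $\varphi_K\colon C\to C$ is an embedding, and by (b) different classes with the same node give disjoint ranges. Lemma~\ref{l1} yields a $t$ such that $\varphi_K(t)\in E_K$ for all $K$.

Define $p=(x^i)_i$ as follows. A constant coordinate keeps its value. A coordinate $\alpha$ in a free class $K$ takes the value $(s_\alpha,\varphi_K(t))$. A nonstopping coordinate is the branch determined by the sets $P_{t|m}$. To see that $p\in\Pi$, we only have to check $(\dagger)$. If $x^i$ has a coordinate in a mixed free class, then $(\dagger)$ follows from (i)--(iv). If it has no such coordinate, then any special end of $x^i$ is constant, and $(\dagger)$ is inherited from the points of the sets $P_{t|m}$.

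Every neighborhood of $p$ contains some $P_{t|m}$. Since $p$ has a small neighborhood, this is a contradiction. Thus, $\Pi$ is small, and it remains to apply Theorem~\ref{tA}.
\end{proof}

Let $M$ be a space, and let $I$ be a finite set. We call a nonempty set $K\subset M\times C^I$ \emph{crowded} if every neighborhood of every $z\in K$ contains a point of $K$ that differs from $z$ in each of the coordinates indexed by $I$. A set is \emph{thin} if it has no crowded subsets. For $I=\varnothing$, only the empty set is thin.

\begin{lemma}
\label{l4}
Let $M$ have weight at most $\kappa\ge\omega$, let $F\subset M\times C^I$ be thin, and let $j\in I$. Then, for all but at most $\kappa$ points $h\in C$, the section $F_h=\{z\in F:z_j=h\}$ is thin as a subset of $M\times C^{I\setminus\{j\}}$.
\end{lemma}

\begin{proof}
Suppose that $F_h$ has a crowded subset $K_h$ for each $h$ in a set $H$ with $|H|>\kappa$. Fix a base of $M\times C^I$ of cardinality at most $\kappa$, and for each member $O$ of it let $H_O=\{h\in H:K_h\cap O\ne\varnothing\}$. Remove from $H$ all the sets $H_O$ of cardinality at most $\kappa$, and call the remainder $H'$. We show that the nonempty set $\bigcup_{h\in H'}K_h$ is crowded in $M\times C^I$.

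Let $h\in H'$, $z\in K_h$, and let $U$ be an open neighborhood of $z$. There is a $z'\in K_h\cap U$ differing from $z$ in all coordinates from $I\setminus\{j\}$. Choose a member $O\subset U$ of the base containing $z'$, all of whose points differ from $z$ in these coordinates. Since $h\in H_O\cap H'$, we have $|H_O|>\kappa$, so $H_O\cap H'$ contains some $h'\ne h$. Any point of $K_{h'}\cap O$ differs from $z$ in all coordinates from~$I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Assertions (1) and (2) follow from Lemma~\ref{l3} and Theorem~\ref{tB}. Let us prove (3).

Let $Z$ be the set of those $x\in X\cap Y$ whose cells have a common point. It is closed in $X\cap Y$, because a family of cells with empty intersection contains two disjoint ones. At least two coordinates of each $x\in Z$ are branches, so the common point $\vartheta(x)$ is unique, and the map $\vartheta\colon Z\to[0,1]$ is continuous. The diagonal embeds $Z^n$ in $X^n\times Y^n$ as a closed subspace, so it suffices to show that $\dim Z^n\ge n$. Suppose not. Then $Z^n$ has a finite open cover $\mathscr V$ of order less than $n$ such that each set $\vartheta^n(V)$, $V\in\mathscr V$, has diameter less than $1/2$.

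Number the $3n$ coordinates of $T^n$ by $\rho=1,\dots,3n$, and fix disjoint cylinders $C_1,\dots,C_n$. For a coordinate $\rho$ belonging to the $j$th factor $T$, construct a tree $\mathscr S_\rho$ of nodes of the corresponding type. Start with the empty node. For each node $s$ already obtained, select $\aleph_\rho$ labels in $A_s\cap C_j$, and add all one-term extensions of $s$ by a selected label and an arbitrary cell of the proper level. This is possible because $\cc\ge\aleph_{3n}$, and $|\mathscr S_\rho|=\aleph_\rho$. A \emph{labelling} is a subtree $\mathscr L_\rho\subset\mathscr S_\rho$ obtained in the same way by keeping just one of the selected labels, $\ell_\rho(s)$, at each node $s$. It is countable.

A \emph{frame} consists of a set $I\subset\{1,\dots,n\}$ and, for each $j\in I$, a node $s_j$ and a certificate $\sigma_j$ of the same level such that all cells of $s_j$ and $\sigma_j$ contain $q(\sigma_j)$. For $j\in I$, the coordinate of the $j$th factor that has the type of $s_j$ is said to be \emph{marked}. Let $M$ be the space of all assignments of branches to the unmarked coordinates such that
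\begin{itemize}
\item for $j\notin I$, the cells of the three branches in the $j$th factor have a common point;
\item for $j\in I$, the two branches in the $j$th factor pass through the words of $\sigma_j$, and all their cells contain $q(\sigma_j)$.
\end{itemize}
The space $M$ is closed in a countable product of discrete spaces and hence is completely metrizable. A \emph{box around} $(b,c)\in M\times\prod_{j\in I}C_j$ is a product of sets $[s]$, with $s$ an initial segment of the corresponding branch of $b$, over the unmarked coordinates, and of sets $[s_j,O_j]$ with $c_j\in O_j$ over the marked ones. Let $F$ be the set of those $(b,c)$ around which there is no box whose trace on $Z^n$ lies in a member of $\mathscr V$. Clearly, $F$ is closed.

If $c_j\in R^{\sigma_j}_{s_j}$ for all $j\in I$, then $(b,c)$ describes a point of $Z^n$, and so $(b,c)\notin F$. It follows that $F$ is thin. Indeed, a crowded subset of $F$ would give, by the usual splitting of balls, a continuous map $C\to F$ whose coordinates $c_j$ are all injective. Their ranges lie in the disjoint sets $C_j$, so by Lemma~\ref{l1} some point of the image would have $c_j\in R^{\sigma_j}_{s_j}$ for all $j\in I$.

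We choose the labellings $\mathscr L_{3n},\dots,\mathscr L_1$ in this order. Suppose that $\mathscr L_\mu$ has been chosen for all $\mu\ge\rho$. Call a node in the coordinate $\mu$ \emph{$\rho$-admissible} if it belongs to $\mathscr L_\mu$ when $\mu\ge\rho$ and to $\mathscr S_\mu$ when $\mu<\rho$. A frame is $\rho$-admissible if all the $s_j$ and all words of the $\sigma_j$ are $\rho$-admissible. For such a frame, let $F_\rho$ consist of those $(b,c)\in F$ for which the branches of $b$ pass only through $\rho$-admissible nodes and $c_j=\ell_\mu(s_j)$ whenever the marked coordinate $\mu$ of the $j$th factor satisfies $\mu\ge\rho$. The inductive requirement is the following:
\begin{itemize}
\item[$(\ast_\rho)$] for every $\rho$-admissible frame, $F_\rho$ is thin with respect to the remaining coordinates $c_j$.
\end{itemize}
We have already verified $(\ast_{3n+1})$. Assuming $(\ast_{\rho+1})$, we construct $\mathscr L_\rho$ by recursion on the length of nodes. Let $s\in\mathscr L_\rho$. There are at most $\aleph_{\rho-1}$ frames which are $(\rho+1)$-admissible and in which the coordinate $\rho$ is marked, with node $s$. In such a frame no branch is assigned to the coordinate $\rho$, so the assignments $b$ occurring in $F_{\rho+1}$ form a space of weight at most $\aleph_{\rho-1}$. By Lemma~\ref{l4}, each of these frames has at most $\aleph_{\rho-1}$ positions at $s$ that give a section of $F_{\rho+1}$ which is not thin. We choose $\ell_\rho(s)$ among the $\aleph_\rho$ selected labels so as to avoid all these positions. This secures $(\ast_\rho)$ for frames in which $\rho$ is marked. For the other frames it follows from $F_\rho\subset F_{\rho+1}$. In the end, $(\ast_1)$ says that $F_1$ is empty for every $1$-admissible frame.

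Let $Q=\bigcup_kQ_k$. Each $v\in([0,1]\setminus Q)^n$ determines a point $z(v)\in Z^n$: in each coordinate $\rho$ of the $j$th factor, take the branch of $\mathscr L_\rho$ whose cells contain $v_j$. Then $\vartheta^n(z(v))=v$. For $V\in\mathscr V$, let $V^*$ be the set of those $u\in[0,1]^n$ that have a neighborhood $U$ with $z(v)\in V$ for all $v\in U\cap([0,1]\setminus Q)^n$. The sets $V^*$ are open, they form a family of order less than $n$, and each $V^*$ lies in the closure of $\vartheta^n(V)$.

Finally, these sets cover the cube. Given $u\in[0,1]^n$, let $I=\{j:u_j\in Q\}$. In each coordinate of the $j$th factor, follow the labelling through the cells containing $u_j$. This gives a unique branch, except when $u_j\in Q_k$ and the coordinate has type $k\bmod3$; in that case we stop at the node $s_j$ of level $k$. For $j\in I$, the other two branches determine a certificate $\sigma_j$ with $q(\sigma_j)=u_j$. We obtain a $1$-admissible frame and a point $(b,c)$ in which $c_j$ is the chosen label at $s_j$. Since $F_1$ is empty, some box around $(b,c)$ has its trace in a set $V\in\mathscr V$. This box involves finitely many cells, and each of them is a neighborhood in $[0,1]$ of the corresponding $u_j$. Hence it contains $z(v)$ for all $v$ close to $u$, and $u\in V^*$. This contradicts Theorem~\ref{tC}.
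\end{proof}

\section{The Product and Subgroup Theorems Fail\\ for Paracompact Groups When the Continuum is Large}

\begin{theorem}
\label{t2}
There exist subgroups $G$ and $H$ of a Boolean group with linear topology, both of cardinality $\cc$, with the following properties:
\begin{enumerate}
\item all finite powers of $G$ and of $H$ are Lindel\"of, and $\dim G=\dim H=0$;
\item the groups $G\times H$ and $G\cap H$ are paracompact;
\item if $\cc\ge\aleph_{3n}$, then $\dim(G\times H)\ge\dim(G\cap H)\ge n$.
\end{enumerate}
\end{theorem}

In \cite{Sip} the passage from spaces to groups is made by means of retractions. Instead, we extend locally finite families directly.

Let $L=T_0\times T_1\times T_2\times\omega$. A \emph{grid} is a partition of $L$ which is the product of partitions of the spaces $T_\tau$ into basic sets and of the partition of $\omega$ into singletons. Its members are called \emph{blocks}. Any two grids are refined by a third one. The basic sets containing a given point of $T_\tau$ are well ordered by reverse inclusion, so every basic set, together with the maximal basic sets disjoint from it, forms a partition of $T_\tau$. Therefore, the blocks of all grids form a base of $L$.

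For $W\subset L$, let $\Gamma(W)$ be the group $[W]^{<\omega}$ in which a base at zero consists of the subgroups
$$
N_{\mathscr P}=\{g:|g\cap B|\text{ is even for every }B\in\mathscr P\},
$$
where $\mathscr P$ is a grid. This is a Hausdorff linear group topology, and $\Gamma(W)$ is a topological subgroup of $\Gamma(L)$. Put $\Gamma_k=\{g\in\Gamma(W):|g|\le k\}$. The sum map $\Sigma\colon W^k\to\Gamma_k$ is continuous.

Suppose that $|g|=k$ and the points of $g$ lie in distinct blocks $B_1,\dots,B_k$ of $\mathscr P$. Then every element of $g+N_{\mathscr P}$ meets each $B_j$. It follows that $\Gamma_{k-1}$ is closed and that
\begin{equation}
\label{chart}
\text{$\Sigma$ maps $\textstyle\prod_j(B_j\cap W)$ homeomorphically onto $(g+N_{\mathscr P})\cap\Gamma_k$.}
\end{equation}

\begin{lemma}
\label{l5}
If $W$ is dense in $L$ and all finite powers of $W$ are paracompact, then $\Gamma(W)$ is paracompact.
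\end{lemma}

\begin{proof}
First we show that every locally finite family $\mathscr V$ of relatively open subsets of $\Gamma_k$ can be enlarged to a locally finite family of open subsets of $\Gamma(W)$. For $V\in\mathscr V$, let $\widetilde V\supset V$ be the union of all cosets $h+N_{\mathscr P}$ with $h\in\Gamma_k$ and $(h+N_{\mathscr P})\cap\Gamma_k\subset V$. Given $g\in\Gamma(W)$, choose a grid $\mathscr Q$ such that, for every subset $g_0\subset g$, the coset $g_0+N_{\mathscr Q}$ meets only finitely many members of $\mathscr V$. It suffices to prove that if $g+N_{\mathscr Q}$ meets $\widetilde V$, then one of these cosets meets $V$.

So let $g+N_{\mathscr Q}$ meet a coset $h+N_{\mathscr P}$ from the definition of $\widetilde V$. In each factor of $L$, the maximal members of the union of the partitions defining $\mathscr P$ and $\mathscr Q$ form a partition. Let $\mathscr R$ be the resulting grid. Both $\mathscr P$ and $\mathscr Q$ refine it, so $g+h\in N_{\mathscr R}$. In every block $R\in\mathscr R$ that meets $h$ choose a point $y_R$, taking $y_R\in g$ if $|h\cap R|$ is odd. For $x\in h\cap R$, the $\mathscr P$-block of $x$ meets the $\mathscr Q$-block of $y_R$, because in each factor one of their two sides equals the side of $R$ and contains the other. Pick a point $x'\in W$ in the intersection of these blocks, and let $h'$ be the sum of the points $x'$ over all $x\in h$. Then $h'\in(h+N_{\mathscr P})\cap\Gamma_k\subset V$. Also $h'\in g_0+N_{\mathscr Q}$, where $g_0=\{y_R:|h\cap R|\text{ is odd}\}\subset g$, as required.

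Next we prove by induction on $k$ that, for every family $\mathscr U$ of open sets covering $\Gamma_k$, there is a locally finite family of open subsets of $\Gamma(W)$ which refines $\mathscr U$ and covers $\Gamma_k$. This is trivial for $k=0$. Let $k>0$, and let $U_0$ be the union of such a family for $\Gamma_{k-1}$. Applying the induction hypothesis to the family of clopen subsets of $U_0$, we find an open set $U_1$ with $\Gamma_{k-1}\subset U_1\subset\overline{U_1}\subset U_0$.

The set $E=\Gamma_k\setminus U_1$ is closed, so $\Sigma^{-1}(E)$ is paracompact. By \eqref{chart}, the map $\Sigma^{-1}(E)\to E$ is a covering map of degree $k!$ and hence is closed. By Theorem~\ref{tA}, $E$ is paracompact. Take a locally finite open cover of $E$ refining $\mathscr U$, and remove $\overline{U_1}$ from its members. We obtain a locally finite family of relatively open subsets of $\Gamma_k$ that covers $\Gamma_k\setminus U_0$. Enlarge its members as above and intersect them with the corresponding members of $\mathscr U$. Together with the family chosen for $\Gamma_{k-1}$, this completes the induction.

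Since $\Gamma(W)=\bigcup_k\Gamma_k$, every open cover of $\Gamma(W)$ has a $\sigma$-locally finite open refinement, and Theorem~\ref{tA} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $G=\Gamma(X\times\omega)$ and $H=\Gamma(Y\times\omega)$. Every finite power of $G$ is a countable union of continuous images of finite powers of $X$, and similarly for $H$. Hence (1) follows from Theorems~\ref{t1} and~\ref{tB}.

The group $G\times H$ is topologically isomorphic to $\Gamma(W)$, where
$$
W=(X\times\{0,2,4,\dots\})\cup(Y\times\{1,3,5,\dots\}).
$$
The set $W$ is dense in $L$, and its finite powers are topological sums of spaces of the form $X^k\times Y^l$. By Lemma~\ref{l5}, $G\times H$ is paracompact. So is the group $G\cap H$, which is isomorphic to the closed subgroup $\{(g,g):g\in G\cap H\}$ of $G\times H$. This proves (2) and the first inequality in (3).

We have $G\cap H=\Gamma((X\cap Y)\times\omega)$. Applying \eqref{chart} to the blocks $T\times\{i\}$, $i<n$, we see that this group contains a closed copy of $(X\cap Y)^n$, and hence of the space $Z^n$ from the proof of Theorem~\ref{t1}. It was shown there that $\dim Z^n\ge n$ if $\cc\ge\aleph_{3n}$.
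\end{proof}

\section{A Large Continuum is Necessary}

\begin{theorem}
\label{t3}
The following conditions are equivalent:
\begin{enumerate}
\item $\cc>\aleph_\omega$;
\item there exist two first-countable zero-dimensional Lindel\"of spaces whose product is paracompact and infinite-dimensional;
\item there exist two zero-dimensional Lindel\"of groups of cardinality at most $\cc$ whose product is paracompact and infinite-dimensional;
\item there exists a zero-dimensional Lindel\"of group of cardinality at most $\cc$ with an infinite-dimensional paracompact subgroup.
\end{enumerate}
\end{theorem}

The necessity of (1) rests on the following lemma.

\begin{lemma}
\label{l6}
If $Z$ is a zero-dimensional paracompact space and $|Z|\le\aleph_m$, where $m\in\omega$, then $\dim Z\le m$.
\end{lemma}

\begin{proof}
For an ordinal $\kappa$, identify its subsets with the points of the compact space $\{0,1\}^\kappa$. By a \emph{$\kappa$-complex} we mean a CW complex $E$ in which every open cell $e$ is assigned a clopen set $\Omega_e\subset\{0,1\}^\kappa$ so that
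\begin{itemize}
\item $\Omega_e\subset\Omega_{e'}$ whenever the cell $e'$ meets the closure of $e$;
\item there is an $\alpha_e<\kappa$ which belongs to every $A\in\Omega_e$.
\end{itemize}
For $A\subset\kappa$, the cells $e$ with $A\in\Omega_e$ form a subcomplex $E_A$. A \emph{morphism} $D\to E$ of $\kappa$-complexes is a family of cellular maps $\psi_A\colon D_A\to E_A$ such that the restriction of $\psi_A$ to the closure of each cell $d$ is a locally constant function of $A\in\Omega_d$.

If $E_A$ is contractible whenever $D_A\ne\varnothing$, then a morphism $D\to E$ exists. We construct it by induction on skeleta. For a cell $d$ and a point $A\in\Omega_d$, the map already defined on the boundary of $d$ has a cellular extension to $d$ with values in $E_A$. Its image meets finitely many cells, so the same extension works in a neighborhood of $A$. It remains to partition the compact set $\Omega_d$ into finitely many such clopen neighborhoods.

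We claim that if $|\kappa|\le\aleph_m$, then there is a $\kappa$-complex $E$ of dimension at most $m$ such that $E_A$ is contractible for every nonempty $A$. We may assume that $\kappa$ is a cardinal. For $m=0$, take one vertex $e$ for each $\alpha<\kappa$, with $\Omega_e=\{A:\min A=\alpha\}$. For $m>0$, we construct an increasing sequence of $\kappa$-complexes $E^\alpha$, $\alpha\le\kappa$, of dimension at most $m$ such that $E^\alpha_A$ is contractible if $A\cap\alpha\ne\varnothing$ and empty otherwise. We start with the empty complex and take unions at limit stages.

Suppose that $E^\alpha$ is given, where $\alpha<\kappa$. Since $|\alpha|\le\aleph_{m-1}$, the induction hypothesis yields a $\kappa$-complex $D$ of dimension at most $m-1$ such that $D_A$ is contractible if $\alpha\in A$ and $A\cap\alpha\ne\varnothing$, and $D_A$ is empty otherwise. Choose a morphism $\psi\colon D\to E^\alpha$. By induction on dimension, partition each $\Omega_d$ into finitely many clopen pieces on which $\psi_A|_{\overline d}$ is constant, refining the partitions chosen for the cells that meet the boundary of $d$. Replace $d$ by one copy for each piece. This does not change the complexes $D_A$ and turns $\psi$ into a single cellular map. Let $E^{\alpha+1}$ be its mapping cone, where the vertex of the cone is assigned the set $\{A:\alpha\in A\}$ and the cone over $d$ is assigned $\Omega_d$. If $\alpha\notin A$, then $E^{\alpha+1}_A=E^\alpha_A$. If $\alpha\in A$, then $E^{\alpha+1}_A$ is either a point or the mapping cone of a map between contractible complexes. In both of the latter cases it is contractible. The claim follows with $E=E^\kappa$.

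Now let $\{U_\alpha:\alpha<\kappa\}$, where $\kappa\le\aleph_m$, be a clopen refinement of a given finite open cover of $Z$, and put $A(z)=\{\alpha:z\in U_\alpha\}$. The map $z\mapsto A(z)$ is continuous. Let $\Delta$ be the simplicial complex of all nonempty finite subsets of $\kappa$, with $\Omega_d=\{A:d\subset A\}$. Choose $E$ as in the claim and a morphism $\psi\colon\Delta\to E$. A partition of unity whose closed supports are locally finite and lie in the sets $U_\alpha$ defines a map $f\colon Z\to\Delta$. Near any point $z$, this map takes values in a single closed simplex $d\subset A(z)$. Hence $g(z)=\psi_{A(z)}(f(z))$ is a continuous map $Z\to E$ with $g(z)\in E_{A(z)}$.

For a cell $e$ of $E$, let $O_e$ be the complement of the largest subcomplex not containing $e$. The sets $O_e$ form an open cover of $E$. If $g(z)\in O_e$, then $e\subset E_{A(z)}$, and so $z\in U_{\alpha_e}$. By Theorems~\ref{tD} and~\ref{tB}, the cover $\{O_e\}$ has an open refinement of order at most $m$. Its preimage under $g$ refines the given finite cover of $Z$, and by grouping its members we obtain a finite open refinement of order at most~$m$.
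\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Suppose that (1) holds. Then (3) and (4) follow from Theorem~\ref{t2}, and by Theorem~\ref{t1} the topological sums $\bigoplus_{k\ge1}X^k$ and $\bigoplus_{k\ge1}Y^k$ witness (2).

If (1) fails, then $\cc=\aleph_m$ for some $m\in\omega$, because $\cc\ne\aleph_\omega$ by K\"onig's theorem. By Arhangel'skii's theorem (see \cite{Eng}), first-countable Lindel\"of spaces have cardinality at most $\cc$. Thus, every product or subgroup of the kind considered in (2)--(4) is zero-dimensional and has cardinality at most $\aleph_m$. If it is paracompact, then its dimension is at most $m$ by Lemma~\ref{l6}.
\end{proof}

\begin{remark}
The spaces $X$ and $Y$ and the groups $G$ and $H$ are constructed, and their covering properties are proved, in ZFC. Only the lower bound for the dimension depends on $\cc$. If $\cc=\aleph_m$, then $\lfloor m/3\rfloor\le\dim(G\times H)\le m$. We do not know whether the factor $3$ can be removed, and our argument gives no positive lower bound when $\cc\le\aleph_2$. For $\cc\ge\aleph_3$, Pasynkov's theorem~\cite{Pas} shows that the paracompact products $X\times Y$ and $G\times H$ are not rectangular.
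\end{remark}

Theorem~\ref{t3} does not cover factors of cardinality greater than $\cc$. Our construction does not apply to them directly, because Lemma~\ref{l1} provides only $\cc$ disjoint sets~$R^\sigma_s$.

\begin{problem*}
Is it provable in ZFC that there are paracompact spaces $X$ and $Y$ with $\dim X=\dim Y=0$ whose product is paracompact and infinite-dimensional?
\end{problem*}

\end{document}
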